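\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A direct proof of full well-posedness\\ for point vortices with transport noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Flandoli, Gubinelli and Priola proved that point vortices on the torus, driven by a common bracket generating transport noise, almost surely never collide, whatever their distinct initial positions. We give a short proof that follows a single solution. Its discounted occupation measure is truncated and tested against a cutoff of the collision set. The proof uses no approximating flows, no Markov property and no preliminary result for almost every initial condition. It also shows that the probability of two vortices coming within distance $\eps$ before a given time is $O(\eps)$.

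\bigskip
\noindent\textbf{MSC (2020):} 76B47; 60H10; 35H10.
\end{abstract}

\section{Introduction}

When the vorticity of a two-dimensional ideal fluid is concentrated at finitely many points, the Euler equations are replaced by an ordinary differential system for these points. The system is singular where two points meet, and some solutions reach the singularity in finite time. The initial configurations for which this happens form a Lebesgue null set, see \cite{DP} and \cite[Chapter 4]{MP}.

A transport noise in the vorticity equation leads to the stochastic system
\begin{equation}\label{SDE}
dx^i_t=\sum_{j\ne i}\omega_jK(x^i_t-x^j_t)\,dt+\sum_{k=1}^N\sigma_k(x^i_t)\circ d\beta^k_t,\qquad i=1,\dots,n,
\end{equation}
where $K$ is the Biot--Savart kernel and the same Brownian motions act on all vortices. Flandoli, Gubinelli and Priola \cite[Theorem 1]{FGP} showed that a bracket condition on the noise removes the exceptional set: the solution is global from \emph{every} configuration of distinct points.

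Their proof has two stages. In the first, the kernel is regularized and the resulting stochastic flows are shown to preserve volume. A logarithmic functional is bounded along these flows, uniformly in the regularization, with the Burkholder--Davis--Gundy inequality. The Borel--Cantelli lemma and Fubini's theorem then give global existence for almost every initial condition. In the second stage, H\"ormander's theorem and the Markov property at a small time extend the result to all initial conditions. The later treatments known to us keep this scheme, see \cite{LS} for modified SQG vortices and \cite{GRV} for additive noise.

The aim of this note is to replace both stages by one integration by parts. Fix the initial condition, let $\tau$ be the collision time, and let $\mu$ be the expected occupation measure of the solution, discounted by $e^{-t}$. Its mass is $1-E[e^{-\tau}]$, so we must show that no mass is missing. If $L$ is the generator and $\chi_\eps$ cuts off a neighborhood of the collision set, It\^o's formula bounds the missing mass by $-\int L\chi_\eps\,d\mu$. A short computation gives $\|L\chi_\eps\|_{L^1}=O(\eps)$, which would suffice if $\mu$ had a bounded density near the collision set. We do not need to know this in advance. \emph{The part of the density above a high level is a subsolution of the adjoint equation, so its contribution has a favorable sign and can be dropped.}

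Besides local solvability and It\^o's formula, the only result we quote for this proof is H\"ormander's theorem, on which \cite{FGP} also relies. It is used qualitatively and only away from collisions.

The ingredients have a history. The cancellation in the cutoff estimate, namely that two close vortices rotate around each other, is the one used in \cite{DP,MP,FGP}, and the Lipschitz bound on the noise plays the same role as in \cite{FGP}. Flux criteria for a volume preserving flow to avoid a set appear in Aizenman's work \cite{Aiz}. Cutoff criteria for conservativeness are familiar for generalized Dirichlet forms \cite{Sta,GimT}, where individual starting points are reached through the strong Feller property \cite[Corollary 3.23]{LST}. Truncating a Green function is a classical device of potential theory, and the inequality we use for it is a smooth form of Kato's inequality \cite{Kato}. Our contribution is to combine these so that the argument applies directly to one solution.

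\medskip
\noindent\textbf{Plan of the paper.} Section~\ref{sec:setting} fixes the notation. The main theorem is stated and proved in Sections~\ref{sec:statement}--\ref{sec:proof}. The remaining results are complements. Section~\ref{sec:var} contains the bound on near collisions and the version for $C^2$ elliptic noise, and Section~\ref{sec:generic} gives a brief proof that the hypothesis is generic. The appendix states the regularity theorems that we quote.

\section{Stochastic vortex dynamics and its generator}\label{sec:setting}

Let $\T=\R^2/2\pi\mathbb Z^2$, with points represented in $(-\pi,\pi]^2$. Fix $n\ge2$ and arbitrary real intensities $\omega_1,\dots,\omega_n$. For $X=(x^1,\dots,x^n)\in\T^n$ put
\[
r(X)=\min_{i<j}|x^i-x^j|,\qquad M=\{X\in\T^n:r(X)>0\}.
\]
The sets $\{r\ge\delta\}$, $\delta>0$, are compact and exhaust $M$.

The kernel is $K=\nabla^\perp G$, where $\nabla^\perp=(\partial_2,-\partial_1)$ and $G(z)=\sum_{k\in\mathbb Z^2\setminus\{0\}}|k|^{-2}e^{ik\cdot z}$. Since $-\Delta G=4\pi^2\delta_0-1$, the function $G$ is smooth away from $0$, and $G+2\pi\log|z|$ is smooth near $0$. Thus near the origin $K$ differs from $-2\pi z^\perp/|z|^2$ by a smooth field. We use only the following consequences:
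\begin{equation}\label{K}
\begin{gathered}
K\text{ is smooth and divergence free on }\T\setminus\{0\},\\
K\in L^1(\T),\qquad |z\cdot K(z)|\le C|z|\quad\text{for }0<|z|\le2.
\end{gathered}
\end{equation}

Let $\sigma_1,\dots,\sigma_N$ be smooth divergence free vector fields on $\T$, and let $\beta^1,\dots,\beta^N$ be independent Brownian motions. Define vector fields on $M$ by
\[
A_0(X)=\Big(\sum_{j\ne i}\omega_jK(x^i-x^j)\Big)_{i=1}^n,\qquad
A_k(X)=\big(\sigma_k(x^i)\big)_{i=1}^n\quad(1\le k\le N).
\]
Then (\ref{SDE}) reads $dX_t=A_0(X_t)\,dt+\sum_kA_k(X_t)\circ d\beta^k_t$. We also regard vector fields as first order differential operators. All of $A_0,\dots,A_N$ are divergence free on $M$, so the generator and its formal adjoint with respect to Lebesgue measure are
\begin{equation}\label{L}
L=A_0+\frac12\sum_{k=1}^NA_k^2,\qquad L^*=-A_0+\frac12\sum_{k=1}^NA_k^2 .
\end{equation}

The It\^o form of (\ref{SDE}) has locally Lipschitz coefficients on $M$. By the standard local theory \cite[Chapters IV--V]{IW}, each $X_0\in M$ gives a pathwise unique strong solution on $[0,\tau)$, where
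\[
\tau=\lim_{\delta\downarrow0}\tau_\delta,\qquad \tau_\delta=\inf\{t\ge0:r(X_t)\le\delta\}.
\]
As in \cite{FGP}, a global solution is required to stay in $M$ at all times. Global existence and uniqueness therefore amount to $P(\tau=\infty)=1$.

\section{Main result and its proof}

\subsection{Hypothesis and statement}\label{sec:statement}

The assumption and the conclusion are those of \cite[Theorem 1]{FGP}.

\begin{hypothesis}\label{H1}
The fields $\sigma_1,\dots,\sigma_N$ are smooth and divergence free. At each point of $M$, the fields $A_1,\dots,A_N$ and their iterated Lie brackets span $\R^{2n}$.
\end{hypothesis}

\begin{theorem}\label{main}
Assume Hypothesis~\ref{H1} and let $X_0$ be any point of $M$. Then $P(\tau=\infty)=1$. Hence (\ref{SDE}) has a unique global strong solution starting from $X_0$.
\end{theorem}

The first lemma below is deterministic and the second is It\^o's formula. Constants $C$ may change from line to line but never depend on $\eps$.

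\subsection{An estimate near the diagonals}

Fix a smooth radial function $h:\R^2\to[0,1]$ with $h(z)=0$ for $|z|\le1$ and $h(z)=1$ for $|z|\ge2$. For $0<\eps<1$ set
\[
h_{ij}(X)=h\Big(\frac{x^i-x^j}{\eps}\Big),\qquad \chi_\eps=\prod_{i<j}h_{ij}.
\]
Then $\chi_\eps\in C_c^\infty(M)$ takes values in $[0,1]$. It vanishes on $\{r\le\eps\}$ and equals $1$ on $\{r\ge2\eps\}$.

\begin{lemma}\label{cutoff}
We have $\int_M|L\chi_\eps|\,dX\le C\eps$.
\end{lemma}

\begin{proof}
Fix $i<j$ and write $z=x^i-x^j$. The first and second derivatives of $h(z/\eps)$ are $O(\eps^{-1})$ and $O(\eps^{-2})$. They vanish outside the shell $S_{ij}=\{X:\eps\le|z|\le2\eps\}$, whose volume is at most $C\eps^2$.

For $k\ge1$, the vectors $A_kz$ and $A_k^2z$ are the increments between $x^j$ and $x^i$ of the Lipschitz fields $\sigma_k$ and $(\sigma_k\cdot\nabla)\sigma_k$. They are thus $O(\eps)$ on $S_{ij}$, and the chain rule gives
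\[
|A_kh_{ij}|+|A_k^2h_{ij}|\le C\,\mathbf 1_{S_{ij}}.
\]
For the drift,
\[
A_0z=\omega_jK(z)-\omega_iK(-z)+\sum_{l\ne i,j}\omega_l\big(K(x^i-x^l)-K(x^j-x^l)\big).
\]
Since $h$ is radial, only the component of $A_0z$ along $z$ contributes to $A_0h_{ij}$. For the first two terms this component is bounded, by (\ref{K}). Therefore
\[
|A_0h_{ij}|\le\frac C\eps\,\mathbf 1_{S_{ij}}\Big(1+\sum_{l\ne i,j}\big(|K(x^i-x^l)|+|K(x^j-x^l)|\big)\Big).
\]
Integrate the $l$th summand first in $x^l$, a variable that $S_{ij}$ does not constrain. As $K\in L^1$, we get $\int_M|A_0h_{ij}|\,dX\le C\eps$. Finally, Leibniz's rule and $0\le h_{ij}\le1$ give $|L\chi_\eps|\le\sum_{i<j}(|A_0h_{ij}|+C\mathbf 1_{S_{ij}})$, and the claim follows.
\end{proof}

\subsection{The occupation measure}

Fix $X_0\in M$ and define a measure $\mu$ on $M$ by
\[
\int f\,d\mu=E\int_0^\tau e^{-t}f(X_t)\,dt .
\]
Its total mass is $\mu(M)=1-E[e^{-\tau}]$.

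\begin{lemma}\label{green}
For every $f\in C_c^\infty(M)$,
\begin{equation}\label{res}
\int(f-Lf)\,d\mu=f(X_0).
\end{equation}
On $M\setminus\{X_0\}$ the measure $\mu$ has a smooth density $g\ge0$, and $L^*g=g$.
\end{lemma}

\begin{proof}
For $0<\delta<r(X_0)$, the solution stopped at $\tau_\delta$ stays in a compact subset of $M$. So for every $f\in C^\infty(M)$, It\^o's formula gives
\begin{equation}\label{ito}
E\big[e^{-(T\wedge\tau_\delta)}f(X_{T\wedge\tau_\delta})\big]=f(X_0)+E\int_0^{T\wedge\tau_\delta}e^{-t}(Lf-f)(X_t)\,dt .
\end{equation}
If $f$ has compact support, then $Lf-f$ is bounded, and $f$ vanishes on $\{r\le\delta\}$ for small $\delta$. The left side is then at most $e^{-T}\|f\|_\infty$ in absolute value. Letting $T\to\infty$ and $\delta\to0$ gives (\ref{res}).

In particular, $(L^*-1)\mu=0$ in the sense of distributions on $M\setminus\{X_0\}$. By H\"ormander's theorem (Theorem~\ref{hor}), $\mu$ is a smooth function there.
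\end{proof}

\subsection{Absence of coalescence}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take a small closed ball $B\subset M$ centered at $X_0$ and a number $m>\max_{\partial B}g$. Choose a smooth convex function $\Phi$ with $\Phi=0$ on $(-\infty,m]$ and $\Phi'=1$ on $[m+1,\infty)$. Set
\[
w=\Phi(g)\ \text{ on }M\setminus B,\qquad w=0\ \text{ on }B .
\]
Since $g<m$ near $\partial B$, the function $w$ vanishes in a neighborhood of $B$ and is smooth on $M$. On $M\setminus B$, the bounds $0\le\Phi'\le1$ and the chain rule for (\ref{L}) give
\begin{equation}\label{sub}
0\le g-w\le m+1,\qquad L^*w=\Phi'(g)\,g+\frac12\Phi''(g)\sum_{k=1}^N(A_kg)^2\ge0 .
\end{equation}

Let $\eps$ be so small that $\chi_\eps=1$ near $B$. By (\ref{res}), and by integration by parts against the compactly supported function $\chi_\eps$,
\[
1-\int\chi_\eps\,d\mu=-\int_{M\setminus B}g\,L\chi_\eps\,dX,\qquad
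\int_M\chi_\eps\,L^*w\,dX=\int_{M\setminus B}w\,L\chi_\eps\,dX .
\]
Add these identities and apply (\ref{sub}) and Lemma~\ref{cutoff}:
\begin{equation}\label{key}
\Big(1-\int\chi_\eps\,d\mu\Big)+\int_M\chi_\eps\,L^*w\,dX=-\int_{M\setminus B}(g-w)\,L\chi_\eps\,dX\le C(m+1)\,\eps .
\end{equation}
The first term on the left is at least $1-\mu(M)=E[e^{-\tau}]$, and the second is nonnegative. Letting $\eps\to0$ gives $E[e^{-\tau}]=0$, that is, $\tau=\infty$ almost surely.
\end{proof}

\subsection{Variations}\label{sec:var}

The term we discarded in (\ref{key}) gives a bound on near collisions from each initial condition. The corresponding estimate in \cite{FGP} is of order $1/|\log\eps|$ and is averaged over initial conditions.

\begin{corollary}\label{rate}
Under Hypothesis~\ref{H1}, for each $X_0\in M$ there is a constant $C$ such that
\[
P\Big(\min_{0\le t\le T}r(X_t)\le\eps\Big)\le Ce^T\eps\qquad\text{for all }T,\eps>0 .
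\]
\end{corollary}

\begin{proof}
By (\ref{key}) and Fatou's lemma, $L^*w=0$. Then (\ref{sub}) gives $\Phi'(g)g=0$, and so $g\le m+1$, on $M\setminus B$. It suffices to treat small $\eps$. Apply (\ref{ito}) with $\delta=\eps$ and $f=1-\chi_\eps$. This function is nonnegative, vanishes near $B$ and equals $1$ on $\{r=\eps\}$. Hence
\[
e^{-T}P(\tau_\eps\le T)\le\int|L\chi_\eps|\,d\mu\le(m+1)\int_M|L\chi_\eps|\,dX\le C\eps .\qedhere
\]
\end{proof}

A second version of the theorem in \cite{FGP} trades smoothness for ellipticity. The same argument covers it.

\begin{hypothesis}\label{H2}
The fields $\sigma_1,\dots,\sigma_N$ are of class $C^2$ and divergence free. At each point of $M$, the fields $A_1,\dots,A_N$ span $\R^{2n}$.
\end{hypothesis}

\begin{theorem}\label{C2}
Theorem~\ref{main} and Corollary~\ref{rate} also hold under Hypothesis~\ref{H2}.
\end{theorem}

\begin{proof}
The fields $\sigma_k$ and $(\sigma_k\cdot\nabla)\sigma_k$ are still Lipschitz, so local solvability, Lemma~\ref{cutoff} and (\ref{res}) are unchanged. We have $Lf=\dv(a\nabla f)+A_0\cdot\nabla f$, where $a=\frac12\sum_{k\ge1}A_k\otimes A_k$ is $C^2$ and positive definite on $M$. Theorem~\ref{ell}, used in place of Theorem~\ref{hor}, gives $g\in C^2(M\setminus\{X_0\})$. This is all the regularity needed in (\ref{sub}) and (\ref{key}).
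\end{proof}

\begin{remark}
The results hold for any kernel satisfying (\ref{K}). This includes the modified SQG kernels of \cite{LS}, whose singular part is a multiple of $z^\perp/|z|^{3-\eta}$ with $0<\eta<1$. Also, the drift $A_0$ may be included among the generating fields in Hypothesis~\ref{H1}, since Theorem~\ref{hor} allows it.
\end{remark}

\section{Generic noises are elliptic off the diagonals}\label{sec:generic}

It is shown in \cite[Section 4]{FGP} that the spanning condition is generic when $N=2nq$ with an integer $q>2n$. We use the same tool, transversality. Applying it to a vector orthogonal to all the $A_k$ shortens the argument and requires fewer fields. Let $\mathcal V$ be the Fr\'echet space of smooth divergence free fields on $\T$. For $f\in\mathcal V$ write $A_f(X)=(f(x^1),\dots,f(x^n))$.

\begin{theorem}
Let $N\ge4n$. The families $(\sigma_1,\dots,\sigma_N)$ for which $A_1,\dots,A_N$ span $\R^{2n}$ at every point of $M$ form a dense $G_\delta$ subset of $\mathcal V^N$.
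\end{theorem}

\begin{proof}
For each integer $p\ge1$, spanning on the compact set $\{r\ge1/p\}$ is an open condition. So only density has to be proved.

Let $\mathcal F\subset\mathcal V$ be the finite dimensional space of fields $\nabla^\perp\psi$, where $\psi$ is a real trigonometric polynomial of degree at most $n$ in each variable. Given $X\in M$, $1\le i\le n$ and $\alpha\in\{1,2\}$, consider
\[
\psi(y)=\sin(y_\alpha-x^i_\alpha)\prod_{j\ne i}\big(2-\cos(y_1-x^j_1)-\cos(y_2-x^j_2)\big).
\]
Its gradient vanishes at $x^j$ for $j\ne i$, and at $x^i$ it is a positive multiple of the $\alpha$th basis vector. Thus $f\mapsto A_f(X)$ maps $\mathcal F$ onto $\R^{2n}$ for every $X\in M$.

Now fix $\sigma\in\mathcal V^N$ and define
\[
\Psi:M\times S^{2n-1}\times\mathcal F^N\to\R^N,\qquad
\Psi(X,v,f)=\big(v\cdot A_{\sigma_k+f_k}(X)\big)_{k=1}^N .
\]
By the previous paragraph, the derivative of $\Psi$ in $f$ is everywhere surjective. Hence $\Psi^{-1}(0)$ is a smooth manifold of dimension $\dim\mathcal F^N+4n-1-N<\dim\mathcal F^N$, and its projection to $\mathcal F^N$ has Lebesgue measure zero. If $f$ lies outside this projection, then at no point of $M$ is a unit vector orthogonal to all the $A_{\sigma_k+f_k}$. So $\sigma+f$ has the spanning property, and such $f$ can be taken arbitrarily small.
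\end{proof}

The proof also shows that any basis of $\mathcal F$ is an explicit finite family satisfying both hypotheses.

\appendix
\section{Remarks on interior regularity}

The two statements below are local, so they apply on open subsets of $\T^n$. Neither gives any information on a solution near the boundary of its domain. The first is \cite[Theorem 1.1]{Hor}.

\begin{theorem}[H\"ormander]\label{hor}
Let $Y_0,\dots,Y_N$ be smooth real vector fields and $c$ a smooth function on an open set $U\subset\R^d$. Suppose that these fields and their iterated brackets span $\R^d$ at every point of $U$. If $u$ is a distribution on $U$ and $\big(\sum_{k=1}^NY_k^2+Y_0+c\big)u$ is smooth, then $u$ is smooth.
\end{theorem}

In Lemma~\ref{green} we take $Y_0=-A_0$, $Y_k=A_k/\sqrt2$ and $c=-1$. This is the original analytic form of the theorem, applied on $M\setminus\{X_0\}$. The form quoted in \cite{FGP} is the probabilistic one, which gives absolute continuity of the law at a fixed time from the bracket condition at the starting point.

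The second statement is needed only for Theorem~\ref{C2}.

\begin{theorem}\label{ell}
On an open set $U\subset\R^d$, let $a$ be a $C^2$ field of symmetric positive definite matrices and $b$ a smooth vector field. Let $\mu$ be a finite measure on $U$ such that
\[
\int\big(\dv(a\nabla f)+b\cdot\nabla f-f\big)\,d\mu=0\qquad\text{for all }f\in C_c^\infty(U).
\]
Then $\mu$ has a density of class $C^2$.
\end{theorem}

Indeed, $\mu$ has a density $g\in W^{1,p}_{\rm loc}$ for every $p<\infty$, by \cite[Section 2]{BKR}. This density is a weak solution of $\dv(a\nabla g)-\dv(bg)=g$. Interior elliptic regularity \cite[Theorems 8.8 and 9.19]{GT} then gives $g\in W^{2,2}_{\rm loc}$, and in turn $g\in C^{2,\alpha}_{\rm loc}$ for $0<\alpha<1$.

\begin{thebibliography}{99}

\bibitem{Aiz} M. Aizenman, A sufficient condition for the avoidance of sets by measure preserving flows in $\R^n$, \emph{Duke Math. J.} 45 (1978), 809--813.

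\bibitem{BKR} V. I. Bogachev, N. V. Krylov, M. R\"ockner, On regularity of transition probabilities and invariant measures of singular diffusions under minimal conditions, \emph{Comm. Partial Differential Equations} 26 (2001), 2037--2080.

\bibitem{DP} D. D\"urr, M. Pulvirenti, On the vortex flow in bounded domains, \emph{Comm. Math. Phys.} 85 (1982), 265--273.

\bibitem{FGP} F. Flandoli, M. Gubinelli, E. Priola, Full well-posedness of point vortex dynamics corresponding to stochastic 2D Euler equations, \emph{Stochastic Process. Appl.} 121 (2011), 1445--1463; arXiv:1004.1407.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GimT} M. Gim, G. Trutnau, Conservativeness criteria for generalized Dirichlet forms, arXiv:1605.04846.

\bibitem{GRV} F. Grotto, M. Romito, M. Viviani, Zero-noise dynamics after collapse for three point vortices, \emph{Physica D} 457 (2024), 133947; arXiv:2307.05133.

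\bibitem{Hor} L. H\"ormander, Hypoelliptic second order differential equations, \emph{Acta Math.} 119 (1967), 147--171.

\bibitem{IW} N. Ikeda, S. Watanabe, \emph{Stochastic Differential Equations and Diffusion Processes}, 2nd ed., North-Holland, 1989.

\bibitem{Kato} T. Kato, Schr\"odinger operators with singular potentials, \emph{Israel J. Math.} 13 (1972), 135--148.

\bibitem{LST} H. Lee, W. Stannat, G. Trutnau, \emph{Analytic theory of It\^o-stochastic differential equations with non-smooth coefficients}, arXiv:2012.14410.

\bibitem{LS} D. Luo, M. Saal, Regularization by noise for the point vortex model of mSQG equations, arXiv:1906.10191.

\bibitem{MP} C. Marchioro, M. Pulvirenti, \emph{Mathematical Theory of Incompressible Nonviscous Fluids}, Springer, 1994.

\bibitem{Sta} W. Stannat, (Nonsymmetric) Dirichlet operators on $L^1$: existence, uniqueness and associated Markov processes, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 28 (1999), 99--140.

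\end{thebibliography}

\end{document}
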